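\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Out}{\operatorname{out}}
\newcommand{\Pla}{\operatorname{pl}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\title[Fractional separation in trees and planar graphs]{Fractional separation
dimension of trees and of planar graphs with large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ordering of the vertices of a graph separates two disjoint edges if both ends
of one precede both ends of the other. The fractional separation dimension is the
reciprocal of the largest $p$ for which some random ordering separates each pair
of disjoint edges with probability at least $p$. Loeb and West asked for its
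supremum over all trees, and expected a value strictly between $4/3$ and
$\sqrt2$. We show that the supremum is $\sqrt2$, and we find its exact value for
every bound on the maximum degree. We apply our methods to their question on
planar graphs of girth at least $g$. Here the supremum exceeds $\sqrt2$ by an
amount that is doubly exponentially small in $g$, and for outerplanar graphs it
is $\sqrt2+\exp(-\Theta(2^{g/2}))$.
\end{abstract}

\maketitle

\section{Introduction}

The separation dimension of a graph was introduced by Basavaraju, Chandran,
Golumbic, Mathew and Rajendraprasad \cite{BCGMR}. A linear ordering of the
vertices \emph{separates} two disjoint edges if both ends of one of them come
before both ends of the other. The \emph{separation dimension} is the least
number of orderings that together separate all pairs of disjoint edges. It has
been studied in particular for sparse graphs, see for instance
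\cite{ABCMR,ScottWood}.

Loeb and West \cite{LW} considered the linear programming relaxation. The
\emph{fractional separation dimension} $\pi_f(G)$ is the minimum of $a/b$ such
that some list of $a$ orderings separates each pair of disjoint edges at least
$b$ times. It will be convenient to use probabilistic language. Let us say that
two disjoint edges \emph{overlap} if they are not separated, i.e., if an end of
one lies between the ends of the other. For a finite graph $G$ with at least one
pair of disjoint edges, set
$$\tau(G)=\min\ \max_{e\cap f=\emptyset}\ \PP[e\text{ and }f\text{ overlap}],$$
where the minimum is over all probability distributions on the orderings of the
vertices. Then we have (see \cite[Section 2]{LW})
$$\pi_f(G)=\frac1{1-\tau(G)}.$$
Neither quantity increases when we pass to a subgraph.

The uniformly random ordering shows that $\pi_f(G)\le3$, and equality holds for
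$K_4$. For trees, Loeb and West proved $\pi_f(T)<\sqrt2$, and they showed that
subdivided stars give values that tend to $4/3$. They asked for the supremum over
all trees \cite[Question 1.3]{LW} and stated their belief that it lies strictly
between these two numbers. They also asked how large $\pi_f(G)$ can be for a
planar graph of girth at least $g$ \cite[Question 1.2]{LW}, and raised the same
problem for outerplanar graphs. Some restriction such as planarity is necessary:
by an observation of Alon recorded in \cite{LW}, there are expanders of
arbitrarily large girth for which $\pi_f$ is arbitrarily close to $3$. We are
not aware of any later progress on these questions.

In Section~\ref{sec:degree}, we determine the supremum for trees of any given
maximum degree and deduce that the supremum over all trees is exactly $\sqrt2$.
The lower bound comes from a local inequality at each vertex of a complete tree,
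summed over the levels. In Section~\ref{sec:general}, we study to what extent a
nearly optimal random ordering can favour the edges of a prescribed path. This
is applied to planar and outerplanar graphs in Section~\ref{sec:planar}. In both
cases the supremum is greater than $\sqrt2$ for every girth $g$, and it converges
to $\sqrt2$ at a doubly exponential rate.

\section{Trees of bounded degree}\label{sec:degree}

All trees are rooted from now on. We write $T_{d,h}$ for the complete $d$-ary
tree of height $h$, where $d\ge2$ and the root has depth $0$. In an ordering, the
side of a vertex that contains its parent is called its \emph{inner} side, and
the other one its \emph{outer} side. The inner side of the root is the left one.

Suppose that $i$ of the $d$ children of a vertex $v$ lie on its inner side. The
proportion of ordered pairs $(w,w')$ of distinct children for which $w$ lies
between $v$ and $w'$ is then
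$$q(i)=\frac{\binom i2+\binom{d-i}2}{d(d-1)}=\frac12-\frac{i(d-i)}{d(d-1)}.$$
For integers $j$ with $0\le j\le(d-1)/2$, set
$$\rho_j=1-\frac{2j}{d-1},\qquad
\alpha_{d,j}=\frac{d(d-1)-2j(j+1)}{4d(d-1-j)},$$
and let $\alpha_d=\max_j\alpha_{d,j}$. Expanding both sides, one verifies the
identity
\begin{equation}\label{eq:chord}
q(i)+\rho_j\,\frac id=(1+\rho_j)\alpha_{d,j}+\frac{(i-j)(i-j-1)}{d(d-1)}.
\end{equation}

We begin with the upper bound. The ordering is that of Loeb and West
\cite[Theorem 5.1]{LW}, except that we control the number of children on each
side instead of letting them choose independently.

\begin{prop}\label{prop:upper}
For all $d,h\ge2$, we have $\tau(T_{d,h})\le\alpha_d$.
\end{prop}

\begin{proof}
For $p\in[0,\frac12]$, let $I_p$ be the random variable with mean $dp$ and values
in $\{\lfloor dp\rfloor,\lfloor dp\rfloor+1\}$. The function $\EE[q(I_p)]$ is
continuous, equal to $\frac12$ at $p=0$ and less than $\frac12$ at $p=\frac12$.
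So we can fix $p\in(0,\frac12)$ with $\EE[q(I_p)]=p$. Taking expectations in
\eqref{eq:chord} with $i=I_p$ and $j=\lfloor dp\rfloor$, we find that
$p=\alpha_{d,j}\le\alpha_d$.

We construct an ordering in which every vertex and its descendants occupy an
interval. Working down from the root, arrange the $d$ branches of each vertex in
a uniformly random order, and insert the vertex in such a way that $I_p$ of them
lie on its inner side. All choices are independent.

Consider disjoint edges $uv$ and $xy$, where $u$ and $x$ are the parents of $v$
and $y$. If neither of $u,x$ is an ancestor of the other, the edges are
separated. So assume that $x$ is a descendant of $u$. There are two
possibilities:
\begin{itemize}
\item The edge $xy$ lies in the branch rooted at a child $w$ of $v$. Then the
edges overlap if and only if $w$ is on the inner side of $v$, which has
probability $\EE[I_p]/d=p$.
\item The edge $xy$ lies in the branch rooted at a sibling $w$ of $v$. Then the
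edges overlap if and only if $w$ is between $u$ and $v$, which has probability
$\EE[q(I_p)]=p$.
\end{itemize}
Hence $\tau(T_{d,h})\le p$.
\end{proof}

\begin{theorem}\label{thm:degree}
For every $\Delta\ge3$, the supremum of $\pi_f(T)$ over all trees $T$ of maximum
degree at most $\Delta$ is $1/(1-\alpha_{\Delta-1})$.
\end{theorem}

For $\Delta=3,4,5,\ldots$, these numbers are
$$\frac43,\ \frac43,\ \frac43,\ \frac{15}{11},\ \frac{48}{35},\ \frac{70}{51},\
\frac{40}{29},\ \ldots$$

In a general ordering, a child can jump over its grandparent. It then lies on
the inner side of its parent without causing an overlap of the first kind above.
We need a lemma which shows that such jumps have to be paid for one level higher.

For a vertex $v$ that is not a leaf and any vertex $w\ne v$, let $\varphi(v,w)$
be the proportion of the children $c\ne w$ of $v$ for which $w$ lies between $v$
and $c$. If $v$ has a parent $u$, we write $z_v=\varphi(v,u)$, and we let $s_v$
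be the proportion of the children of $v$ that lie on its inner side. For a child
$w$ of $v$, set $\chi_w=1$ if $w$ lies between $u$ and $v$, and $\chi_w=0$
otherwise. Finally, given a random ordering, let $Z_k$ be the average of
$\EE[z_v]$ over all vertices $v$ of depth $k$.

\begin{lemma}\label{lem:local}
Consider a random ordering of $T_{d,h}$ in which any two disjoint edges overlap
with probability at most $\tau$. Let $\rho\ge0$, and let $v$ be a vertex whose
depth is between $1$ and $h-2$. For a child $w$ of $v$, set
$\kappa_w=1-\varphi(v,w)+\rho(1-\chi_w)$. Then
$$\EE\Big[q(ds_v)+\rho s_v-\rho z_v+\frac1d\sum_w\kappa_wz_w\Big]
\le(1+\rho)\tau,$$
where the sum is over the children of $v$.
\end{lemma}

\begin{proof}
Let $u$ be the parent of $v$, let $w\ne w'$ be children of $v$, and let $y$ be a
child of $w$. The edges $vw'$ and $wy$ overlap if $w$ is between $v$ and $w'$,
and also if $v$ is between $w$ and $y$. The first condition does not involve $y$
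and the second does not involve $w'$. Averaging over $w'$ and $y$ therefore gives
$$\EE\big[\varphi(v,w)+(1-\varphi(v,w))z_w\big]\le\tau.$$
The edges $uv$ and $wy$ overlap if $\chi_w=1$, and also if $v$ is between $w$ and
$y$. Thus
$$\EE\big[\chi_w+(1-\chi_w)z_w\big]\le\tau.$$
Now add $\rho$ times the second inequality to the first, and average over $w$.
The average of $\varphi(v,w)$ is $q(ds_v)$, and the average of $\chi_w$ is
$s_v-z_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Set $d=\Delta-1$. A tree of maximum degree at most $\Delta$, rooted at a leaf, is
contained in some $T_{d,h}$. So the upper bound follows from
Proposition~\ref{prop:upper}.

For the lower bound, take an optimal random ordering of $T_{d,h}$, where $h\ge3$,
and apply Lemma~\ref{lem:local} with $\rho=\rho_j$. Fix a vertex $v$ and an
ordering, and write $i=ds_v$. If $\chi_w=0$, then $\kappa_w\ge\rho$. If
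$\chi_w=1$, then
$$\rho-\kappa_w=\varphi(v,w)-\frac{2j}{d-1}.$$
The children with $\chi_w=1$ lie on the inner side of $v$, so the corresponding
numbers $(d-1)\varphi(v,w)$ are distinct elements of $\{0,1,\ldots,i-1\}$.
Consequently,
$$\sum_w\max(\rho-\kappa_w,0)\le\frac1{d-1}\sum_{m=0}^{i-1}\max(m-2j,0)
\le\frac{(i-j)(i-j-1)}{d-1}.$$
Indeed, the sum over $m$ is $\binom{i-2j}2$ if $i>2j$, and $0$ otherwise. Since
$0\le z_w\le1$, this and \eqref{eq:chord} yield
$$q(i)+\rho\,\frac id+\frac1d\sum_w\kappa_wz_w
\ge(1+\rho)\alpha_{d,j}+\frac\rho d\sum_wz_w.$$
We insert this in Lemma~\ref{lem:local} and average over all vertices of depth
$k$:
$$(1+\rho)\tau(T_{d,h})\ge(1+\rho)\alpha_{d,j}+\rho(Z_{k+1}-Z_k).$$
The sum over $k=1,\ldots,h-2$ telescopes, and $0\le Z_k\le1$. It follows that
\begin{equation}\label{eq:finite}
\tau(T_{d,h})\ge\alpha_{d,j}-\frac{\rho_j}{(1+\rho_j)(h-2)}.
\end{equation}
As $T_{d,h}$ has maximum degree $\Delta$, it remains to choose the best $j$ and
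let $h\to\infty$.
\end{proof}

For the rest of the paper, we write
$$\alpha=1-\frac1{\sqrt2}=0.29289\ldots,$$
so that $\alpha^2+(1-\alpha)^2=2\alpha$.

\begin{theorem}\label{thm:trees}
The supremum of $\pi_f(T)$ over all trees $T$ is $\sqrt2$.
\end{theorem}

\begin{proof}
Every tree satisfies $\pi_f(T)<\sqrt2$ by \cite[Theorem 5.1]{LW}. On the other
hand,
$$\lim_{d\to\infty}\alpha_{d,\lfloor\alpha d\rfloor}
=\frac{1-2\alpha^2}{4(1-\alpha)}=\alpha,$$
so Theorem~\ref{thm:degree} provides trees for which $\pi_f$ is arbitrarily close
to $1/(1-\alpha)=\sqrt2$.
\end{proof}

\begin{remark}
With $d=5$ and $j=1$, inequality \eqref{eq:finite} shows that
$\pi_f(T_{5,23})>4/3$. By Theorem~\ref{thm:degree}, no tree of smaller maximum
degree exceeds $4/3$.
\end{remark}

\begin{question}
How fast does the maximum of $\pi_f(T)$ over trees with $n$ vertices converge to
$\sqrt2$?
\end{question}

\section{General results on nearly optimal orderings}\label{sec:general}

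Suppose that all overlap probabilities are at most $\alpha+\delta$, where
$\delta$ is small. We would like to know how much smaller than $\alpha$ they can
be along a given descending path. Roughly speaking, a margin of order $r$ at one
edge can be converted into a margin of order $\sqrt r$ at the next, but no more.
We first prove the negative half of this statement, in two lemmas.

Throughout this section, $\rho=1-2\alpha=0.41421\ldots$, and
\begin{equation}\label{eq:Q}
Q(s)=\frac{s^2+(1-s)^2}2=\alpha-\rho(s-\alpha)+(s-\alpha)^2.
\end{equation}
If $d\ge1+1/\delta$, then
\begin{equation}\label{eq:qQ}
q(ds)=Q(s)-\frac{s(1-s)}{d-1}\ge Q(s)-\frac\delta4.
\end{equation}

\begin{lemma}\label{lem:decay}
Let $\delta>0$ and $d\ge1+1/\delta$. Consider a random ordering of $T_{d,h}$ in
which any two disjoint edges overlap with probability at most $\alpha+\delta$.
Then
$$Z_k\le200\delta+0.98^{k-1}$$
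for $1\le k\le h-1$.
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{lem:local}, and with $s=s_v$, we claim that every
ordering satisfies
\begin{equation}\label{eq:gain}
(s-\alpha)^2+\frac1d\sum_w\kappa_wz_w\ge\frac{\rho+0.01}d\sum_wz_w.
\end{equation}
We have $\kappa_w\ge1-s=\rho-(s-2\alpha)$ for the $ds$ children on the inner
side, and $\kappa_w\ge\rho+s$ for those on the outer side. If
$|s-\alpha|\le0.1$, then all $\kappa_w$ exceed $\rho+0.01$, and we are done.
Otherwise, the left side of \eqref{eq:gain} is at least
$$(s-\alpha)^2-s\max(s-2\alpha,0)+\frac\rho d\sum_wz_w.$$
The first two terms add up to either $(s-\alpha)^2$ or $\alpha^2$, hence to at
least $0.01$. Since $z_w\le1$, the claim follows.

Combining Lemma~\ref{lem:local} with \eqref{eq:Q}, \eqref{eq:qQ} and
\eqref{eq:gain}, we obtain
$$(\rho+0.01)Z_{k+1}\le\rho Z_k+2\delta$$
for $1\le k\le h-2$. As $Z_1\le1$ and $\rho/(\rho+0.01)<0.98$, the lemma follows
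by induction on $k$.
\end{proof}

Now let $G$ be a triangle-free graph obtained from $T_{d,h}$ by adding edges, and
consider a random ordering of its vertices. Parents, children and depths still
refer to the tree. Let $v$ be a vertex of depth at most $h-2$ with parent $u$,
and let $w\ne u$ be a neighbour of $v$ in $G$ whose depth is at most $h-1$. We
call the pair $(v,w)$ \emph{$r$-tight} if
$$\EE[z_v]\le r\qquad\text{and}\qquad
\PP[u\text{ lies between }v\text{ and }w]\le r.$$

\begin{lemma}\label{lem:tight}
Let $r\ge\delta>0$ and $d\ge1+1/\delta$, and suppose that any two disjoint edges
of $G$ overlap with probability at most $\alpha+\delta$. If $(v,w)$ is $r$-tight,
then
\begin{equation}\label{eq:tight1}
\EE[\varphi(v,w)]\ge\alpha-5\sqrt r,
\end{equation}
and every neighbour $y\ne v$ of $w$ satisfies
\begin{equation}\label{eq:tight2}
\PP[v\text{ lies between }w\text{ and }y]\le150\sqrt r.
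\end{equation}
\end{lemma}

\begin{proof}
We may assume that $r\le1$. Write $s=s_v$ and $\varphi=\varphi(v,w)$. Let $c$ be
$w$ or a child of $v$, and let $e$ be an edge at $v$ that does not contain $c$.
Some edge from $c$ to one of its children is disjoint from $e$, so
\begin{equation}\label{eq:between}
\PP[c\text{ lies between the ends of }e]\le\alpha+\delta.
\end{equation}
In particular, $\EE[q(ds)]\le\alpha+\delta$ and $\EE[s-z_v]\le\alpha+\delta$.
Hence $\EE[Q(s)]\le\alpha+2r$ and $\EE[s]\le\alpha+2r$, and \eqref{eq:Q} gives
\begin{equation}\label{eq:var}
\EE[(s-\alpha)^2]\le2r+2\rho r\le3r.
\end{equation}

By \eqref{eq:between} and tightness, $w$ lies on the inner side of $v$ with some
probability $p\le\alpha+2r$. Let $S$ be the proportion of the children of $v$
that lie on the same side as $w$. Thus $S=s$ if this is the inner side, and
$S=1-s$ otherwise. By \eqref{eq:var} and the Cauchy--Schwarz inequality,
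$$\EE[S]\ge p\alpha+(1-p)(1-\alpha)-\sqrt{3r}
\ge2\alpha-2\rho r-\sqrt{3r}\ge2\alpha-3\sqrt r.$$
Among the children other than $w$, the corresponding proportion is at least
$S-1/(d-1)\ge S-\delta$. Each child on this side either lies between $v$ and $w$
or is counted by $\varphi$. Using \eqref{eq:between} with $e=vw$, we get
$$\EE[\varphi]\ge2\alpha-3\sqrt r-\delta-(\alpha+\delta)\ge\alpha-5\sqrt r,$$
which is \eqref{eq:tight1}.

Let $B$ be the event in \eqref{eq:tight2}. Since $G$ has no triangle, $wy$ is
disjoint from $vc$ for every child $c\ne w$ of $v$. Averaging over $c$ as in the
proof of Lemma~\ref{lem:local} gives
$\EE[\varphi+(1-\varphi)\mathbf 1_B]\le\alpha+\delta$, and therefore
$$\EE[(1-\varphi)\mathbf 1_B]\le6\sqrt r.$$
Moreover, $1-\varphi\ge\min(s,1-s)\ge0.1$ unless $|s-\alpha|>0.19$. By
\eqref{eq:var}, the exception has probability at most $90r$. So
$\PP[B]\le60\sqrt r+90r\le150\sqrt r$.
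\end{proof}

The square root in Lemma~\ref{lem:tight} stems from a possible correlation
between $s_v$ and the side of $w$. The next theorem exploits this correlation.

\begin{theorem}\label{thm:margin}
Let $T$ be a rooted tree in which some vertex-disjoint descending paths are
marked, and let $N$ be a positive integer. There is a random ordering of $T$ in
which any two disjoint edges overlap with probability at most
$\alpha+10^{-2^N}$. Moreover, this probability is at most $\alpha-2\cdot10^{-6}$
whenever one of the two edges lies on a marked path and is not among the first
$N$ edges of that path.
\end{theorem}

\begin{proof}
Set $t_i=100^{-1-2^{N-i}}$ for $1\le i\le N$, and $t_i=10^{-4}$ for $i\ge N$.
Then
\begin{equation}\label{eq:t}
t_i\le10^{-4},\qquad t_{i+1}^2\le\frac{t_i}{100},\qquad t_1\le10^{-2^N}.
\end{equation}
If $v_1,v_2,\ldots,v_m$ is a marked path, listed from the top, and $i<m$, then we
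give $v_i$ the \emph{parameter} $t_i$ and call $v_{i+1}$ its \emph{distinguished}
child. All other vertices have parameter $0$ and no distinguished child.

We start with the ordering that consists of the root alone, and process the
vertices one by one in a fixed sequence, parents before children. To process a
vertex means to insert its children into the current ordering. Some vertices will
be declared \emph{exceptional} when they are inserted; the root is not
exceptional. A vertex $v$ with parameter $t$ is processed as follows, using fresh
random choices.
\begin{itemize}
\item If $v$ is not exceptional, set $\beta=\alpha-t/10$. The distinguished
child, if there is one, is assigned to the inner side of $v$ with probability
$\beta$. Let $X$ be the indicator of this event. On a part of this event that has
probability $t/10$, the distinguished child is declared exceptional. Given $X$,
the other children are assigned to the inner side independently with probability
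$$s=\alpha+t(\beta-X),$$
where $s=\alpha$ if $t=0$. All remaining children are assigned to the outer side.
\item If $v$ is exceptional, all its children choose their sides independently by
a fair coin, and none of them is exceptional.
\item In both cases, each child receives an independent uniform rank in $[0,1]$.
A child is \emph{far} if $v$ is exceptional, or if it is on the outer side and
its rank exceeds $0.9$. Otherwise it is \emph{near}. On each side, the near
children are inserted as a block immediately next to $v$, and the far children as
a block at the end of the current ordering. Ranks increase with the distance from
$v$.
\end{itemize}
Note that $\EE[s]=\alpha$. A vertex is exceptional with probability at most
$10^{-5}$, so on a marked path we have
\begin{equation}\label{eq:exc}
\PP[v_{i+1}\text{ is exceptional}]\ge0.099\,t_i.
\end{equation}

Consider disjoint edges $uv$ and $xy$, where $u$ and $x$ are the parents of $v$
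and $y$, and $u$ is processed before $x$.

Suppose first that $x$ is a child of $u$ or of $v$. If $x$ is not between $u$ and
$v$, then both lie on its inner side. If in addition $x$ is not exceptional, then
$y$ is near or on the outer side of $x$, and the edges are separated. So they
overlap with probability at most
$$p(x)=\PP[x\text{ is exceptional or lies between }u\text{ and }v].$$

\medskip
\emph{Case 1: $x$ is a child of $u$.} Let $t$ be the parameter of $u$. Given that
$u$ is exceptional, the event that defines $p(x)$ has probability $\frac14$.

Assume that neither $v$ nor $x$ is distinguished. Given that $u$ is not
exceptional, the event has probability
$\EE[Q(s)]=\alpha+t^2\beta(1-\beta)$ by \eqref{eq:Q}. Hence
$$p(x)\le\alpha+\frac{t^2}4
-\Big(\alpha-\frac14\Big)\PP[u\text{ is exceptional}].$$
Since $0.099(\alpha-\frac14)>\frac1{400}$, it follows from \eqref{eq:t} and
\eqref{eq:exc} that $p(x)\le\alpha$, unless $u$ is the first vertex of a marked
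path. In that case $p(x)\le\alpha+t_1^2/4\le\alpha+10^{-2^N}$.

Now assume that $v$ or $x$ is distinguished. Given that $u$ is not exceptional,
$v$ and $x$ lie on the same side of $u$ with probability
$$\beta\big(\alpha-t(1-\beta)\big)+(1-\beta)\big(1-\alpha-t\beta\big)
=2\alpha+\frac{\rho t}{10}-2t\beta(1-\beta)\le2\alpha-0.3\,t,$$
because $\beta(1-\beta)>0.2$. Independently of the sides, $x$ has the smaller
rank with probability $\frac12$. It is exceptional with probability at most
$t/10$. As $\frac14<\alpha-t/20$, we conclude that
\begin{equation}\label{eq:case1}
p(x)\le\alpha-\frac t{20}.
\end{equation}

\medskip
\emph{Case 2: $x$ is a child of $v$.} Let $t$ be the parameter of $v$. If $v$ is
exceptional, then $x$ is far and not exceptional, so the event that defines
$p(x)$ does not occur. Otherwise it occurs only if $x$ is on the inner side of
$v$. Therefore
\begin{equation}\label{eq:case2}
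p(x)\le\alpha\,\PP[v\text{ is not exceptional}],\qquad\text{and}\qquad
p(x)\le\alpha-\frac t{10}\ \text{ if $x$ is distinguished}.
\end{equation}

\medskip
This proves the first assertion in Cases 1 and 2. For the second, let
$v_iv_{i+1}$ be an edge of a marked path with $i>N$, so that
$t_{i-1}=t_i=10^{-4}$. If this edge is $uv$, we use \eqref{eq:case1}, or
\eqref{eq:exc} and the first part of \eqref{eq:case2}. If it is $xy$, then $x$ is
the distinguished child of $v_{i-1}$, and we use \eqref{eq:case1} or the second
part of \eqref{eq:case2}. Each time we get $p(x)\le\alpha-10^{-4}/40$, as
required.

\medskip
\emph{Case 3: $x$ is not a child of $u$ or of $v$.} We show that the edges
overlap with probability at most $\alpha-0.005$. Set $\gamma=(1-\alpha)/10$ and
$\eta=2\cdot10^{-5}$. For a vertex $c\ne u,v$, let $a(c)$ be the probability that
$c$ lies between $u$ and $v$, let $b(c)$ be the probability that both $u$ and $v$
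lie on the outer side of $c$, and set
$$\Lambda(c)=a(c)+\gamma b(c).$$

Suppose that $c\ne v$ is processed after $u$, and let $c'$ be a child of $c$.
Condition on any history of the process before $c$ is processed in which $c$ is
not exceptional. Up to an error of at most $10^{-5}$ in total variation, $c'$ is
then near and inner, near and outer, or far and outer with probabilities
$\alpha$, $1-\alpha-\gamma$ and $\gamma$ respectively. Recall also that $c$ is
exceptional with probability at most $10^{-5}$. Since $u$ and $v$ are already
present when $c'$ is inserted, we obtain
\begin{equation}\label{eq:far1}
\PP[uv\text{ and }cc'\text{ overlap}]\le\Lambda(c)+\eta.
\end{equation}
A near child has the same position relative to $u$ and $v$ as $c$. Its outer side
points in the same direction as that of $c$ if it is an outer child, and in the
opposite direction if it is an inner child. A far child contributes nothing to
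$\Lambda(c')$. Writing $a=a(c)$ and $b=b(c)$, we thus have
\begin{align*}
\Lambda(c')&\le(1-\gamma)a+\gamma\big((1-\alpha-\gamma)b+\alpha(1-a-b)\big)+\eta\\
&=(1-\gamma-\gamma\alpha)a+(1-2\alpha-\gamma)\gamma b+\gamma\alpha+\eta\\
&\le(1-\gamma-\gamma\alpha)\Lambda(c)+\gamma\alpha+\eta.
\end{align*}
As $\gamma\alpha^2=0.00606\ldots$, this shows that
\begin{equation}\label{eq:far2}
\Lambda(c)\le\alpha+\eta\quad\text{implies}\quad
\Lambda(c')\le\alpha-\gamma\alpha^2+2\eta\le\alpha-0.006.
\end{equation}

Now let $c$ be the first vertex on the path from the root to $x$ that is
different from $v$ and processed after $u$. All later vertices of the path have
these two properties as well. If $c$ is a child of $u$ or of $v$, then $c\ne x$
and $b(c)=0$, while $a(c)\le p(c)\le\alpha+\eta$ by the estimates in Cases 1
and~2. Otherwise, $c$ was inserted before $u$ was processed. It can then lie
between $u$ and $v$ only if $v$ is far, so
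$\Lambda(c)\le0.1+10^{-5}+\gamma<0.2$. Either way, repeated application of
\eqref{eq:far2} gives $\Lambda(x)\le\alpha-0.006$, and \eqref{eq:far1} finishes
the proof.
\end{proof}

\section{An application: planar graphs of large girth}\label{sec:planar}

Let $\Pla(g)$ and $\Out(g)$ denote the suprema of $\pi_f(G)$ over all planar and
all outerplanar graphs of girth at least $g$, respectively. Clearly
$\Out(g)\le\Pla(g)$. Loeb and West \cite{LW} showed that the cycle of length
$g\ge4$ has fractional separation dimension $g/(g-2)$, whereas that of a path is
$1$. One might therefore expect cycles of length $g$ to cost an amount of order
$1/g$ in general. For the suprema, the cost turns out to be far smaller, although
it never vanishes. No attempt has been made to optimize the constants.

\begin{theorem}\label{thm:planar}
There are positive constants $c_1$ and $c_2$ such that, for all sufficiently
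large $g$,
$$\sqrt2+\exp\big(-c_12^{g/2}\big)\le\Out(g)\le\sqrt2+\exp\big(-c_22^{g/2}\big)$$
and
$$\sqrt2+\exp\big(-c_12^{g/2}\big)\le\Pla(g)\le\sqrt2+\exp\big(-c_22^{g/10}\big).$$
\end{theorem}

Planarity enters the upper bounds only through the following lemma, which is
standard in the colouring of graphs of large girth (see for example \cite{NRS}).
We include the argument for completeness.

\begin{lemma}\label{lem:thread}
Let $G$ be a graph of minimum degree at least $2$. If $G$ is planar and has girth
at least $5\ell+1$, or if $G$ is outerplanar and has girth at least $\ell+2$,
then $G$ contains a path on $\ell$ vertices all of which have degree $2$ in $G$.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected and not a cycle. In the planar case, suppress
all vertices of degree $2$. By Euler's formula, the resulting plane multigraph of
minimum degree at least $3$ has a face of length at most $5$, hence a cycle of
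length at most $5$. One of the edges of this cycle corresponds to a path of
length greater than $\ell$ in $G$.

In the outerplanar case, take a block with at most one cut vertex of $G$. It is
$2$-connected, and we are done if it is a cycle. Otherwise its weak dual is a
tree with at least two leaves. Each of the corresponding faces contains a path on
$\ell$ vertices that have degree $2$ in the block. These paths are disjoint, so
one of them avoids the cut vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
We start with the upper bounds. Set $M=10^6$, and let $N$ be the largest integer
for which $\ell=2N+M+1$ satisfies $5\ell+1\le g$ in the planar case, or
$\ell+2\le g$ in the outerplanar case. Thus $N=g/10-O(1)$ or $N=g/2-O(1)$
respectively, and we assume that $g$ is so large that $N\ge1$.

Let $G$ be a graph in the class under consideration. Lemma~\ref{lem:thread}
applies to each of its subgraphs of minimum degree at least $2$. So $G$ can be
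built from the empty graph by steps of the following three kinds:
\begin{itemize}
\item add an isolated vertex;
\item add a vertex and join it to one old vertex;
\item add a path $y_1,\ldots,y_\ell$ of new vertices, and join each of $y_1$ and
$y_\ell$ to one old vertex.
\end{itemize}
In a step of the third kind, call the $M$ edges $y_iy_{i+1}$ with $N<i\le N+M$
the \emph{middle} edges. For every such step, delete one middle edge
$y_iy_{i+1}$ uniformly at random, and mark the two paths $y_1,\ldots,y_i$ and
$y_\ell,\ldots,y_{i+1}$. What remains is a spanning forest, rooted at the
vertices added in steps of the first kind. The marked paths are vertex-disjoint
and descending. Every remaining middle edge lies on a marked path and is not
among its first $N$ edges. We join the roots to a new root, order the resulting
tree according to Theorem~\ref{thm:margin}, and remove the new root again.

Consider two disjoint edges of $G$. If neither is a middle edge, then both belong
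to the forest, and they overlap with probability at most $\alpha+10^{-2^N}$.
Otherwise, the probability that one of them is deleted is at most $2/M$, so they
overlap with probability at most
$$\frac2M+\alpha-2\cdot10^{-6}=\alpha.$$
Hence $\tau(G)\le\alpha+10^{-2^N}$ and $\pi_f(G)\le\sqrt2+3\cdot10^{-2^N}$, which
gives both upper bounds.

\medskip

For the lower bound, let $g\ge4$, and set $L=\lfloor g/2\rfloor$ and
$\delta=10^{-21\cdot2^L}$. Choose integers $d\ge1+1/\delta$ and $k$ with
$0.98^{k-1}\le\delta$, and let $h=k+L+3$. For every vertex $w$ of depth $k+1$ in
$T_{d,h}$, select two descendants that are $L$ levels below $w$ and lie in
different branches of $w$, and join them by an edge. The cycles of the resulting
graph $G$ are vertex-disjoint and have length $2L+1\ge g$. In particular, $G$ is
outerplanar and triangle-free.

Suppose that $\tau(G)\le\alpha+\delta$, and take an optimal random ordering. By
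Lemma~\ref{lem:decay}, some vertex $v$ of depth $k$ satisfies
$\EE[z_v]\le201\delta$. By the definition of $z_v$, it has a child $w$ for which
$(v,w)$ is $201\delta$-tight. Set
$$r_j=150^2(201\delta)^{2^{-j}},$$
so that $r_j\ge201\delta$ and $r_{j+1}=150\sqrt{r_j}$. Induction on $j$ by means
of \eqref{eq:tight2} shows the following for $0\le j\le L$: if $x$ is a
descendant of $w$ that is $j$ levels below $w$ (with $x=w$ for $j=0$), and $y$ is
a neighbour of $x$ other than its parent, then $(x,y)$ is $r_{j+1}$-tight.

Let $xx'$ be the edge that was added below $w$. Both $(x,x')$ and $(x',x)$ are
$r_{L+1}$-tight. We apply \eqref{eq:tight1} to the first pair, and
\eqref{eq:tight2} to the second pair and each child of $x$. This yields
$$\alpha-5\sqrt{r_{L+1}}\le\EE[\varphi(x,x')]\le150\sqrt{r_{L+1}}.$$
However, $201\delta\le10^{-20\cdot2^L}$, so that
$$155\sqrt{r_{L+1}}=155\cdot150\cdot(201\delta)^{2^{-L-2}}
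\le23250\cdot10^{-5}<\alpha,$$
a contradiction. Thus $\tau(G)>\alpha+\delta$, and we arrive at
$$\Pla(g)\ge\Out(g)>\frac1{1-\alpha-\delta}>\sqrt2+10^{-21\cdot2^{g/2}}$$
for every $g\ge4$.
\end{proof}

For outerplanar graphs, Theorem~\ref{thm:planar} determines
$\log(\Out(g)-\sqrt2)$ up to a constant factor. For planar graphs, it leaves the
base of the inner exponential open.

\begin{question}
Is there a constant $\lambda$, necessarily between $\frac1{10}$ and $\frac12$,
such that $\Pla(g)=\sqrt2+\exp\big(-2^{(\lambda+o(1))g}\big)$? If so, what is its
value?
\end{question}

\end{document}
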